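\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mythm}{Theorem}
\newtheorem{myprop}{Proposition}
\newtheorem{mylem}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\W}{\mathsf{W}}
\newcommand{\Enc}{\mathsf{E}}
\newcommand{\Dec}{\mathsf{D}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A Short Proof that Polar Codes Achieve the Capacity of any DMC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that polar codes achieve the capacity of any discrete memoryless channel, with encoding and decoding complexity $O(N\log N)$ and error probability $O(2^{-N^\beta})$ for every $\beta<\frac12$. We work with codes whose codewords, averaged over the message and a shared seed, have exactly the desired i.i.d.\ distribution. Such codes can be composed along the chain rule. This reduces the construction to blocklength one and leaves no approximate input distribution to analyze. Polarization, at both extremes and at the required speed, then follows from a single inequality for a potential function. The seed can be fixed at the end. We compare the argument with those of Sutter, Renes, Dupuis and Renner and of Honda and Yamamoto.
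\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{r{\i}kan's} polar codes~\cite{arikan09} attain the mutual information of a discrete memoryless channel (DMC) under a uniform input, using $O(N\log N)$ operations at blocklength $N$. When the optimal input is not uniform, the codewords must also be shaped. Gallager's many-to-one mapping~\cite[p.~208]{gallager68} does this at a cost which grows as the rate approaches capacity~\cite{sasoglu09}.

Sutter, Renes, Dupuis and Renner~\cite{sutter12} showed that this cost can be avoided. By concatenating two polar codes they reach capacity with complexity $O(N\log N)$ and error probability roughly $2^{-N^{1/4}}$. Honda and Yamamoto~\cite{honda13} found a single-layer scheme with error probability roughly $2^{-N^{1/2}}$. To our knowledge theirs is the simplest existing proof; see~\cite{mondelli18} for a survey and~\cite{runge22} for a multilevel version. Both proofs start from the polarization theorem and its rate of convergence~\cite{arikan10,arikantelatar09,korada10}. Both produce a codeword which is only approximately i.i.d., and must carry the approximation through the error analysis.

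Here we prove the theorem from first principles and without such an approximation. Let $\W$ be a DMC with any finite input alphabet and capacity $C(\W)$, and let $0<\beta<\frac12$. For every $N=2^n$ we obtain a deterministic code with
\begin{itemize}
\item rate $C(\W)-O(N^{-c})$, where $c>0$ depends only on $\beta$,
\item average error probability $O(2^{-N^\beta})$, and
\item encoding and decoding complexity $O(N\log N)$.
\end{itemize}
This is Theorem~\ref{thm:main} below, and it contains the rate, reliability and complexity guarantees of~\cite{sutter12}. Its proof uses only the chain rule, the union bound, and the inequalities of Jensen, Cauchy--Schwarz and Markov.

The main idea is to require that the codeword be \emph{exactly} i.i.d.\ and that the decoder recover it along with the message. The output of one such code then looks to a second code like a memoryless state known at both ends. The output of the second looks to the first like memoryless noise. Hence the two codes can be stacked, and their message lengths and error probabilities add. Splitting an input letter into bits and applying the polar transform are both instances of this operation, so it is enough to construct codes of blocklength one. To count how many of these can carry a message bit, we use a potential which shrinks on average by a constant factor at each polar step.

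Several ingredients come from earlier work. The code is a slight variant of that of~\cite{honda13,runge22}, which builds on randomized rounding~\cite{korada10} and multilevel coding~\cite{imai77}. Exact sampling of polarized bits by shared uniform thresholds was used for channel simulation by Sriramu \emph{et al.}~\cite{sriramu24}. The idea of proving polarization through the product of the Bhattacharyya and total variation parameters is due to Dumer~\cite{dumer17}, who treats symmetric channels. Our contributions are the use of exactness as an induction hypothesis (Lemma~\ref{lem:chain}) and the potential which gives fast polarization in one step (Lemma~\ref{lem:polar}).

We introduce exact codes in Section~\ref{sec:exact} and assemble the scheme in Section~\ref{sec:scheme}. Its rate, error probability and complexity are bounded in Sections~\ref{sec:capacity}, \ref{sec:reliability} and~\ref{sec:efficiency}, and Section~\ref{sec:derand} removes the seed. Section~\ref{sec:comparison} compares the proof with earlier ones, and Section~\ref{sec:discussion} closes with some remarks.

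\section{Exact Codes and Single-Bit Shaper}\label{sec:exact}

Logarithms are to base two, and $X^N=(X_1,\dots,X_N)$. The \emph{bias} of a bit $X$ given a discrete random variable $S$ is $b=\Pr[X{=}0|S]-\Pr[X{=}1|S]$, a function of $S$. The Bhattacharyya and total variation parameters are
\[
Z(X|S):=\Ex\sqrt{1-b^2},\qquad K(X|S):=\Ex|b| .
\]
The first is small when $S$ nearly determines $X$, and the second when $X$ is nearly uniform given $S$. They satisfy
\begin{equation}\label{eq:entropy}
1-K(X|S)\le H(X|S)\le 2Z(X|S).
\end{equation}
Indeed, the binary entropy of $p=\frac{1+b}2$ is at least $1-|b|$ by concavity. By Jensen's inequality it is at most $2\log(\sqrt p+\sqrt{1-p})=\log(1+\sqrt{1-b^2})\le2\sqrt{1-b^2}$.

A coding problem is described by a \emph{triple} $T=(X,S,Y)$ of discrete random variables: the input, a state known at both ends, and the output. We write $I(T):=I(X{:}Y|S)$ and call $T$ \emph{binary} if $X$ is a bit.

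\begin{mydef}\label{def:exact}
Let $S^N$ be i.i.d.\ according to $P_S$, let the message $M$ be uniform on $\{0,1\}^k$, and let the seed $\Theta$ be a finite list of independent uniform numbers in $[0,1)$. These three are independent. An encoder forms $X^N=\Enc(S^N,\Theta,M)$, and $N$ uses of the channel $P_{Y|XS}$ produce $Y^N$. The encoder and a decoder $\Dec$ form an \emph{exact $(N,k,\epsilon)$ code} for $T$ if
\begin{enumerate}
\item[(i)] the pairs $(X_j,S_j)$ are i.i.d.\ according to $P_{XS}$, and
\item[(ii)] $\Pr[\Dec(S^N,\Theta,Y^N)\ne(M,X^N)]\le\epsilon$.
\end{enumerate}
\end{mydef}

At blocklength one, a threshold rule is all the shaping we need.

\begin{mylem}\label{lem:leaf}
Every binary triple has an exact $(1,0,0)$ code, the \emph{frozen code}, and an exact $(1,1,\epsilon)$ code, the \emph{data code}, with
\[
\epsilon=\tfrac12K(X|S)+\tfrac12Z(X|SY).
\]
\end{mylem}
\begin{IEEEproof}
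Let $b$ and $b'$ be the biases of $X$ given $S$ and given $(S,Y)$. Both encoders send $X=0$ if $V<\frac{1+b}2$ and $X=1$ otherwise, where $V$ is uniform on $[0,1)$ and independent of $S$. This ensures (i).

The frozen code takes $V=\Theta$, so the decoder can compute $X$ itself.

The data code takes $V=\frac12(M+\Theta)$. The decoder uses the more likely value of $X$ given $(S,Y)$ as its guess for both $M$ and $X$. This guess differs from $X$ with probability $\frac12\Ex(1-|b'|)\le\frac12Z(X|SY)$. Since $M=0$ exactly when $V<\frac12$, we have $X\ne M$ only if $V$ lies between $\frac12$ and $\frac{1+b}2$. That has probability $\frac12\Ex|b|=\frac12K(X|S)$.
\end{IEEEproof}

A triple $T=((A,B),S,Y)$ whose input has two components \emph{splits} into
\[
T'=(A,S,Y)\quad\text{and}\quad T''=(B,(S,A),Y).
\]
The chain rule says that $I(T)=I(T')+I(T'')$. Exact codes obey the same rule.

\begin{mylem}\label{lem:chain}
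An exact $(N,k',\epsilon')$ code for $T'$ and an exact $(N,k'',\epsilon'')$ code for $T''$ combine into an exact $(N,k'+k'',\epsilon'+\epsilon'')$ code for $T$.
\end{mylem}
\begin{IEEEproof}
With independent messages and seeds, set
\[
A^N=\Enc'(S^N,\Theta',M'),\quad B^N=\Enc''((S^N,A^N),\Theta'',M'').
\]
We check that each code is operated as in Definition~\ref{def:exact}.

By (i) for the first code, the state $(S^N,A^N)$ of the second is i.i.d.\ according to $P_{SA}$. It is also independent of $(\Theta'',M'')$. So the second code is operated correctly, and its property (i) gives (i) for $T$.

Now condition on $(S^N,\Theta',M')$. This fixes $A^N$ and leaves $(\Theta'',M'')$ uniform. By (i) for the second code, the $B_j$ are then independent with distributions $P_{B|AS}(\cdot|A_j,S_j)$. Hence the $Y_j$ are independent with distributions $P_{Y|AS}(\cdot|A_j,S_j)$, and the first code is operated correctly too.

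The decoder runs $\Dec'$ and then $\Dec''$, passing on the estimate of $A^N$. It can fail only if $\Dec'$ fails, or if $\Dec''$ fails when given the true $A^N$. These events have probability at most $\epsilon'$ and $\epsilon''$.
\end{IEEEproof}

\section{Coding Scheme}\label{sec:scheme}

Label the inputs of $\W$ by strings of $m$ bits, repeating an input letter if necessary. Let $X=(X^{(1)},\dots,X^{(m)})$ have a capacity-achieving distribution, let $Y=\W(X)$, and let $S$ be constant. Splitting off one bit at a time gives the binary triples
\[
T_i=\big(X^{(i)},(X^{(1)},\dots,X^{(i-1)}),Y\big),\qquad i=1,\dots,m,
\]
with $\sum_iI(T_i)=C(\W)$. By Lemma~\ref{lem:chain}, exact codes for the $T_i$ combine into one for $\W$.

Next, take two independent copies of a binary triple $T$ and form
\begin{equation}\label{eq:pair}
\big((X_1\oplus X_2,\,X_2),\;(S_1,S_2),\;(Y_1,Y_2)\big).
\end{equation}
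This splits into two binary triples, the \emph{children} $T^-$ and $T^+$, with inputs $X_1\oplus X_2$ and $X_2$ respectively. The input in~\eqref{eq:pair} is merely a relabeling of $(X_1,X_2)$. Therefore $I(T^-)+I(T^+)=2I(T)$, and an exact code for~\eqref{eq:pair} is an exact code of twice the blocklength for $T$. By Lemma~\ref{lem:chain}, codes for the two children thus give a code of twice the blocklength for $T$, and message lengths and error bounds add.

Taking children $n$ times, starting from each $T_i$, produces $mN$ binary triples, where $N=2^n$. We call them \emph{leaves}. They satisfy
\begin{equation}\label{eq:conservation}
\sum_{\text{leaves }T}I(T)=N\,C(\W).
\end{equation}
Fix $0<\beta<\frac12$ and put $\delta:=2^{-N^\beta}$. A leaf $(X,S,Y)$ is a \emph{data leaf} if
\begin{equation}\label{eq:data}
K(X|S)\le\delta\quad\text{and}\quad Z(X|SY)\le\delta .
\end{equation}
We use the data code of Lemma~\ref{lem:leaf} at these leaves and the frozen code at all others. Composing them gives an exact code of blocklength $N$ for $\W$. Its message length $k$ is the number of data leaves.

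\section{Achieving Capacity}\label{sec:capacity}

To count data leaves we follow a pair $(X,S)$, with $X$ a bit, down the tree. Its children are $(X_1\oplus X_2,(S_1,S_2))$ and $(X_2,(S_1,S_2,X_1\oplus X_2))$, and we mark their parameters by $-$ and $+$. When a triple passes to a child, the encoder's pair $(X,S)$ and the decoder's pair $(X,(S,Y))$ each pass to the corresponding child.

Let $b_1,b_2$ be the biases of the two copies. Given $(S_1,S_2)$, the sign $\sigma=(-1)^{X_1\oplus X_2}$ takes each of its two values with probability $\frac12(1+\sigma b_1b_2)$. Bayes' rule then gives
\begin{equation}\label{eq:bias}
b^-=b_1b_2,\qquad b^+=\frac{b_2+\sigma b_1}{1+\sigma b_1b_2}.
\end{equation}
For a parameter $f$ of pairs, write $\overline f:=\frac12(f^-+f^+)$. The recursions in the next lemma are known~\cite{arikan09,arikan10,shuval17}, and the contraction follows Dumer's idea~\cite{dumer17}. We include the proof.

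\begin{mylem}\label{lem:step}
Every pair satisfies
\begin{align*}
Z^+&=Z^2,& Z^-&\le Z(2-Z),\\
K^-&=K^2,& K^+&\le K(2-K).
\end{align*}
Consequently $\phi:=\sqrt{ZK}$ satisfies $\overline\phi\le\rho\phi$, where $\rho:=\sqrt{15}/4<1$.
\end{mylem}
\begin{IEEEproof}
Put $z_j=\sqrt{1-b_j^2}$. From~\eqref{eq:bias},
\begin{align*}
K^-&=\Ex|b_1b_2|,\\
K^+&=\Ex\sum_{\sigma=\pm1}\tfrac12|b_2+\sigma b_1|=\Ex\max(|b_1|,|b_2|),\\
Z^+&=\Ex\sum_{\sigma=\pm1}\tfrac12\sqrt{(1+\sigma b_1b_2)^2-(b_2+\sigma b_1)^2}=\Ex\,z_1z_2,\\
Z^-&=\Ex\sqrt{z_1^2+z_2^2-z_1^2z_2^2}.
\end{align*}
For $u,v\in[0,1]$, both $\max(u,v)$ and $\sqrt{u^2+v^2-u^2v^2}$ are at most $u+v-uv$. For the latter, the squares differ by $2uv(1-u)(1-v)\ge0$. The four relations now follow from the independence of $b_1$ and $b_2$.

They imply, by the Cauchy--Schwarz inequality,
\begin{align*}
\phi^++\phi^-&\le\phi\,\Big(\sqrt{Z(2-K)}+\sqrt{K(2-Z)}\Big)\\
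&\le\phi\,\sqrt{(Z+K)(4-Z-K)} .
\end{align*}
Since $Z+K=\Ex(\sqrt{1-b^2}+|b|)\le\sqrt2<\frac32$, the last root is at most $\sqrt{15}/2$.
\end{IEEEproof}

Call a pair \emph{polarized} if $\psi:=\min(Z,K)\le\delta$.

\begin{mylem}\label{lem:polar}
There are $c,\kappa>0$, depending only on $\beta$, such that at most $\kappa N^{1-c}$ of the $N$ depth-$n$ descendants of any pair are not polarized.
\end{mylem}
\begin{IEEEproof}
The functions $\frac12(1+2^{-\alpha})$ and $2^{-\alpha\beta}$ equal $1$ at $\alpha=0$, and the first has the smaller derivative there because $\beta<\frac12$. So we can fix a small $\alpha>0$ and a number $\lambda$ with
\[
\rho<\tfrac12(1+2^{-\alpha})<\lambda<2^{-\alpha\beta}.
\]
Let $\ell:=\log(2/\psi)\ge1$ and $g:=\ell^{-\alpha}\le1$, with $g:=0$ if $\psi=0$.

Whichever of $Z$ and $K$ is smaller, Lemma~\ref{lem:step} shows that $\psi$ becomes at most $\psi^2$ in one child and at most $2\psi$ in the other. Thus $\ell$ becomes at least $2\ell-1$ in one child and at least $\ell-1$ in the other. For $0<\psi<1$ this gives
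\[
\overline g\le\tfrac12\big[(2-1/\ell)^{-\alpha}+(1-1/\ell)^{-\alpha}\big]\,g .
\]
The factor in front of $g$ tends to $\frac12(1+2^{-\alpha})$ as $\psi\to0$. Hence there is an $\eta>0$ such that $\overline g\le\lambda g$ whenever $\psi\le\eta$, the case $\psi=0$ being trivial. If instead $\psi>\eta$, then $\overline g\le1\le\phi/\eta$, because $\phi\ge\psi$. In either case $\overline g\le\lambda g+\phi/\eta$.

Define the potential $F:=g+a\phi$, with $a:=1/(\eta(\lambda-\rho))$. Then
\begin{equation}\label{eq:potential}
\overline F\le\lambda g+(1/\eta+a\rho)\,\phi=\lambda F .
\end{equation}
So the average of $F$ over the descendants at depth $n$ is at most $(1+a)\lambda^n$. A descendant which is not polarized has $\ell<1+N^\beta\le2N^\beta$, and therefore $F>(2N^\beta)^{-\alpha}$. By Markov's inequality, the fraction of such descendants is at most $2^\alpha(1+a)(2^{\alpha\beta}\lambda)^n$. Take $\kappa=2^\alpha(1+a)$ and $c=-\log(2^{\alpha\beta}\lambda)$.
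\end{IEEEproof}

The rate now follows from the conservation law~\eqref{eq:conservation}.

\begin{mythm}\label{thm:rate}
$|k/N-C(\W)|=O(N^{-c})$.
\end{mythm}
\begin{IEEEproof}
By Lemma~\ref{lem:polar}, both $(X,S)$ and $(X,(S,Y))$ are polarized at all but $2m\kappa N^{1-c}$ leaves. If both are polarized and~\eqref{eq:data} fails, then $Z(X|S)\le\delta$ or $K(X|SY)\le\delta$. In either case~\eqref{eq:entropy} gives
\[
I(T)=H(X|S)-H(X|SY)\le2\delta .
\]
Every leaf has $0\le I(T)\le1$, and by~\eqref{eq:entropy} a data leaf has $I(T)\ge1-3\delta$. Summing in~\eqref{eq:conservation},
\[
k(1-3\delta)\le N\,C(\W)\le k+2m\kappa N^{1-c}+2mN\delta .
\]
The claim follows because $k\le mN$ and $\delta=O(N^{-c})$.
\end{IEEEproof}

\section{Reliability}\label{sec:reliability}

Since the codeword has exactly the distribution for which the decoder was designed, the error bound is immediate.

\begin{mythm}\label{thm:error}
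Averaged over the message and the seed, the error probability is at most $mN2^{-N^\beta}$.
\end{mythm}
\begin{IEEEproof}
By Lemma~\ref{lem:leaf} and~\eqref{eq:data}, each of the $mN$ leaf codes has error probability at most $\delta$. These bounds add under Lemma~\ref{lem:chain}.
\end{IEEEproof}

\section{Efficiency}\label{sec:efficiency}

As in~\cite{arikan09,sutter12}, we count arithmetic operations on real numbers, with the channel fixed and the set of data leaves given.

\begin{myprop}\label{prop:complexity}
Encoding and decoding each take $O(N\log N)$ operations.
\end{myprop}
\begin{IEEEproof}
At a node of the tree with blocklength $L$, pass to the encoder the $L$ biases of $X_j$ given $S_j$. Pass to the decoder these and the $L$ biases given $(S_j,Y_j)$. At the roots $T_i$, each bias is computed from $P_X$ and $\W$ in $O(1)$ operations. At a leaf, Lemma~\ref{lem:leaf} needs nothing else apart from its own seed and message.

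Any other node computes the biases of $T^-$ by~\eqref{eq:bias} and calls that child. It uses the returned bits to compute the biases of $T^+$, calls that child, and undoes the relabeling in~\eqref{eq:pair}. A bias conditioned on an impossible event, as may arise after an error, is set to $0$. The cost obeys $t(L)=2t(L/2)+O(L)$, so each of the $m$ trees costs $O(N\log N)$.
\end{IEEEproof}

\section{Derandomization}\label{sec:derand}

The seed consists of one number per leaf. Fixing it gives the result announced in the introduction.

\begin{mythm}\label{thm:main}
For every $0<\beta<\frac12$ there is a $c>0$ with the following property. Every DMC $\W$ has deterministic codes of blocklengths $N=2^n$ with rate $C(\W)-O(N^{-c})$, average error probability $O(2^{-N^\beta})$, and encoding and decoding complexity $O(N\log N)$.
\end{mythm}
\begin{IEEEproof}
Build the scheme with an exponent $\beta'\in(\beta,\frac12)$, so that the bound of Theorem~\ref{thm:error} is $mN2^{-N^{\beta'}}=O(2^{-N^\beta})$. Some value of the seed does at least as well as the average, and we make it part of the code. Theorem~\ref{thm:rate} and Proposition~\ref{prop:complexity} hold for every seed.
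\end{IEEEproof}

This completes the proof. As in~\cite[Sec.~VII]{sutter12} and~\cite{chou15}, one may also wish to dispense with most of the biased sampling. At a leaf with $K(X|S)\le\delta$, let $X$ be the first binary digit of $V$. This is the message bit at a data leaf and a uniform frozen bit otherwise. At any other leaf with $Z(X|S)\le\delta$, let $X$ be its more likely value given $S$. The decoder copies the encoder's rule at frozen leaves. By Lemma~\ref{lem:polar}, only $O(N^{1-c})$ leaves still use a threshold.

\begin{myprop}
Averaged over the message and the seed, the modified scheme has error probability at most $\frac32mN2^{-N^\beta}$.
\end{myprop}
\begin{IEEEproof}
Run both schemes on the same message and seed. In the original scheme every leaf is operated as in Definition~\ref{def:exact}. By the two estimates in the proof of Lemma~\ref{lem:leaf}, the new rule applied to the same state gives a different bit with probability at most $\delta/2$.

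Suppose this happens at no leaf. The state of a leaf is a function of the bits at earlier leaves, so the two encoders agree leaf by leaf, and we may give both schemes the same channel output. If the original decoder is correct, it is correct at every leaf, since the leaf bits and the codeword determine each other. The two decoders then also agree leaf by leaf. The union bound and Theorem~\ref{thm:error} give the claim.
\end{IEEEproof}

\section{Comparison with Earlier Proofs}\label{sec:comparison}

Table~\ref{tab:comparison} lists the steps of the three arguments. The first saving is in the coding argument. In~\cite{sutter12} and~\cite{honda13}, message bits are written directly into positions which are only nearly uniform. One must then bound the distance between the real and ideal block distributions, by a telescoping sum and Pinsker's inequality, and transfer the error bound from one to the other. Here there is only one distribution. The mismatch appears once, as the length of an interval in Lemma~\ref{lem:leaf}. Lemma~\ref{lem:chain} then covers shaping, successive cancellation and non-binary inputs together.

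The second saving is in polarization, which the earlier proofs import. Its usual proof first establishes convergence, by martingales~\cite{arikan09} or by a contracting function~\cite{guruswami13,mondelli15,dumer17}. A second stage upgrades this to the speed $2^{-N^\beta}$ by following random paths through the tree~\cite{arikantelatar09}, and is applied at each extreme in turn~\cite{korada10,shuval17}. The simplest version we know of that stage is Tal's~\cite{tal17}. It absorbs the factor $2$ once the parameter is small, as we do, and then applies the strong law of large numbers. Inequality~\eqref{eq:potential} covers both stages and both extremes, and needs no limit theorem.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.25}
\caption{The three proofs. Error probabilities hold for every $\beta<\frac12$; all three schemes have complexity $O(N\log N)$.}
\label{tab:comparison}
\centering
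\begin{tabular}{lccc}
\hline
 & \cite{sutter12} & \cite{honda13,runge22} & This paper\\
\hline
Polar layers & two & one & one\\
Input distribution & approximate & approximate & exact\\
Distance estimate & needed & needed & none\\
Fast polarization & imported & imported & Lemmas~\ref{lem:step}, \ref{lem:polar}\\
Error probability & $O(2^{-N^{\beta/2}})$ & $O(2^{-N^\beta})$ & $O(2^{-N^\beta})$\\
\hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}

The coding theorem has been reduced to a composition rule for exact codes and one contracting potential. The polynomial gap to capacity is a by-product, and we have not tried to optimize $c$. Much sharper finite-length bounds are known by longer arguments~\cite{mondelli15,wang19}. Like~\cite{sutter12}, we do not prove that the data positions can be found efficiently, and we obtain a good fixed seed only by averaging.

The proof never uses the optimality of $P_X$, so it achieves $I(X{:}Y)$ for any input distribution. Moreover, the output enters only through biases and the chain rule, so it may be continuous. In particular, the argument applies to the AWGN channel with any distribution on a finite constellation, the application considered in~\cite{sutter12}. With a shared seed, property (i) makes the expected power of every transmitted symbol exactly that of the chosen distribution.

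\end{document}
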